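\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp multiplicity results for a Hamiltonian system\\ with concave-convex nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of the Hamiltonian elliptic system
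\[
-\Delta u=\lambda v^r+v^p,\quad -\Delta v=\mu u^s+u^q\quad\hbox{in }\Omega,\qquad u=v=0\quad\hbox{on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is a smooth bounded domain, $0<r<p$, $0<s<q$ and $rs<1<pq$. We show that the region of solvability in the $(\lambda,\mu)$-plane is bounded by a curve which is strictly concave in logarithmic coordinates, and that on this curve there is exactly one weak solution. If $(p,q)$ lies on or below the critical hyperbola, there are two ordered classical solutions for every pair of parameters below the curve, in every dimension. This is sharp: above the hyperbola, in a star-shaped domain, the classical solution is unique for small parameters. The results extend a theorem of Agudelo, Ruf and V\'elez, who treated the subcritical case with $r,s<1$ and $qr<1$.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. This paper deals with the system
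\begin{equation}\label{HS}
\left\{\begin{aligned}
-\Delta u&=\lambda v^r+v^p&&\hbox{in }\Omega,\\
-\Delta v&=\mu u^s+u^q&&\hbox{in }\Omega,\\
u&>0,\ v>0&&\hbox{in }\Omega,\\
u&=v=0&&\hbox{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with positive exponents and parameters $\lambda,\mu\ge0$. When each nonlinearity is concave for small arguments and convex for large ones, our main result takes the following form. Equality is allowed in the growth condition.

\begin{theorem}\label{thm:special}
Let $0<r,s<1<p,q$ and $\frac1{p+1}+\frac1{q+1}\ge1-\frac2N$. There is a continuous function $\lambda_*:(0,\infty)\to[0,\infty)$, not identically zero and strictly decreasing where it is positive, such that for $\lambda,\mu>0$ the system \eqref{HS} has
\begin{itemize}
\item at least two classical solutions if $\lambda<\lambda_*(\mu)$;
\item exactly one classical solution if $\lambda=\lambda_*(\mu)$;
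\item no solution if $\lambda>\lambda_*(\mu)$.
\end{itemize}
\end{theorem}

The nonlinearities in \eqref{HS} are in general neither convex nor concave, but their logarithms are convex functions of the logarithms of the unknowns and the parameters. Hence geometric means of supersolutions are supersolutions. This observation gives the shape of the curve, the uniqueness on it, and the strict stability of the minimal solution below it. A second solution is then found above the minimal one by a mountain pass argument. Before stating the general result we recall earlier work.

\medskip
The model for \eqref{HS} is the equation $-\Delta u=\lambda u^r+u^p$, $0<r<1<p$, of Ambrosetti, Brezis and Cerami \cite{ABC}. For every $p>1$ they found a threshold $\Lambda$ with a minimal solution for $\lambda<\Lambda$, a weak solution for $\lambda=\Lambda$ and no solution for $\lambda>\Lambda$. For $p\le\frac{N+2}{N-2}$ they found a second solution for every $\lambda\in(0,\Lambda)$.

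For systems, the Sobolev exponent is replaced by the critical hyperbola of Mitidieri \cite{Mi} and Van der Vorst \cite{V}. On the hyperbola, \eqref{HS} was studied by Hulshof, Mitidieri and Van der Vorst \cite{HMV} for $r=s=1$, and by Guimar\~aes and dos Santos \cite{GdS} for $rs\ge1$. For $\mu=0$ and $qr<1<pq$, dos Santos \cite{dS} obtained two solutions for small $\lambda$; his result includes the critical case under a restriction on the dimension. See \cite{AHK} for $N=1$.

The closest work is that of Agudelo, Ruf and V\'elez \cite{ARV1,ARV2}. In \cite[Theorem 1.2]{ARV2} they assume that $(p,q)$ is strictly below the hyperbola and that
\begin{equation}\label{old}
0<r<\min(1,p),\qquad 0<s<\min(1,q),\qquad qr<1<pq.
\end{equation}
They obtain a continuous curve $\lambda_*(\mu)\in[0,\infty]$, strictly decreasing where it is finite and positive, with at least two solutions below it, at least one on it and none above it. They prove that $\lambda_*$ is finite when $p,q>1$.

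A parallel theory concerns convex nonlinearities which are positive at the origin. For a single equation, Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} excluded weak solutions beyond the extremal parameter, and Martel \cite{Ma} proved that the extremal weak solution is unique. For systems, the extremal curve was constructed by Montenegro \cite{Mo}. Cowan \cite{Co} proved uniqueness on the curve for log-convex nonlinearities in star-shaped domains. He also proved uniqueness for small parameters for the exponential system, following the use of the Poho\v zaev identity by McGough \cite{McG} and Schmitt \cite{Sch}. These results do not apply to the nonlinearities of \eqref{HS}.

\medskip
We use the following hypotheses:
\begin{itemize}
\item[(A1)] $0<r<p$ and $0<s<q$;
\item[(A2)] $rs<1<pq$;
\item[(A3)] (subcritical or critical growth) $\ \nu:=1-\frac1{p+1}-\frac1{q+1}\le\frac2N$.
\end{itemize}
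Note that $pq>1$ means $\nu>0$. For $t\geq0$ put
\[
f(t)=f_\lambda(t):=\lambda t^r+t^p,\qquad g(t)=g_\mu(t):=\mu t^s+t^q,
\]
and let $F,G$ be their primitives vanishing at $0$. Let $\G$ be the Dirichlet Green function of $\Omega$ and $Kh(x):=\int_\Omega\G(x,y)h(y)\,dy$. For measurable $h\ge0$ we allow $Kh$ to take the value $\infty$.

\begin{defi}
A \emph{weak solution} of \eqref{HS} is a pair of measurable functions $u,v:\Omega\to(0,\infty]$, finite a.e., such that $u=Kf(v)$ and $v=Kg(u)$.
\end{defi}

This is the integral form of the notion used in \cite{BCMR}. By elliptic regularity, the classical solutions are exactly the bounded weak solutions, and they belong to $C^2(\overline\Omega)$. We write $a\asymp b$ if $a/b$ lies between two positive constants. The main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. Let $M=[0,\infty)$ if $qr<1$, and $M=(0,\infty)$ otherwise. There exist $\bar\mu\in(0,\infty]$ and a continuous function $\lambda_*:M\to[0,\infty)$, positive exactly for $\mu<\bar\mu$, with the following properties, where $\mu\in M$ and $\lambda>0$.
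\begin{itemize}
\item[i.] If $\lambda<\lambda_*(\mu)$, then \eqref{HS} has a classical solution $(u_0,v_0)$ which lies below every weak solution. If {\rm(A3)} holds, there is a second classical solution $(u_1,v_1)$, with $u_1>u_0$ and $v_1>v_0$ in $\Omega$.
\item[ii.] If $\lambda=\lambda_*(\mu)$, then \eqref{HS} has exactly one weak solution. It belongs to $L^{q+1}(\Omega)\times L^{p+1}(\Omega)$, and it is classical if {\rm(A3)} holds.
\item[iii.] If $\lambda>\lambda_*(\mu)$, then \eqref{HS} has no weak solution.
\item[iv.] On $(0,\bar\mu)$, $\lambda_*$ is strictly decreasing and $\log\lambda_*$ is a strictly concave function of $\log\mu$. Moreover $\lambda_*(\mu)\to0$ as $\mu\to\bar\mu$.
\item[v.] $\bar\mu<\infty$ if and only if $ps\le1$. Furthermore,
\[
\lambda_*(\mu)\asymp\mu^{-\frac{(qr-1)_+}{q-s}}\quad\hbox{as }\mu\to0,\qquad\hbox{and, if $ps>1$,}\qquad\lambda_*(\mu)\asymp\mu^{-\frac{p-r}{ps-1}}\quad\hbox{as }\mu\to\infty .
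\]
\end{itemize}
The same holds with the two equations exchanged.
\end{theorem}

The parameters covered by the theorem and its symmetric version form the set
\[
\Pp:=\{(\lambda,\mu)\in[0,\infty)^2:\ \lambda\mu>0,\ \hbox{ or }\lambda>0\hbox{ and }qr<1,\ \hbox{ or }\mu>0\hbox{ and }ps<1\}.
\]
The next two statements show that the range of exponents in part i cannot be enlarged.

\begin{theorem}\label{thm:unique}
Assume {\rm(A1)}, {\rm(A2)} and $\nu>\frac2N$, and let $\Omega$ be star-shaped. There is $\varepsilon_0>0$ such that \eqref{HS} has exactly one classical solution for every $(\lambda,\mu)\in\Pp$ with $\lambda+\mu<\varepsilon_0$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Assume {\rm(A1)} and let $\Omega$ be star-shaped. The system \eqref{HS} has two distinct ordered classical solutions for all sufficiently small $\lambda,\mu>0$ if and only if {\rm(A2)} and {\rm(A3)} hold.
\end{corollary}

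\begin{remark}
Theorem \ref{thm:main} improves \cite[Theorem 1.2]{ARV2} in three ways. The whole critical hyperbola is included, in every dimension, also where $p<1$ or $q<1$. The conditions $r,s<1$ and $qr<1$ in \eqref{old} are replaced by $rs<1$. Finally, the curve is always finite, its shape is described, and the solution on it is unique; these facts need no upper bound on $p$ and $q$. The critical result is stronger than that of \cite{dS} even for $\mu=0$.
\end{remark}

\begin{remark}
We do not determine the exact number of solutions below the curve under (A3). Nor do we decide when the solution in part ii is bounded above the hyperbola.
\end{remark}

We now describe the setting of the proofs. Unless stated otherwise, (A1) and (A2) are assumed, integrals are over $\Omega$, and $\|\cdot\|_t$ is the norm of $L^t=L^t(\Omega)$. The torsion function $\phi:=K1$ is comparable to ${\rm dist}(\cdot,\partial\Omega)$. We use two standard facts.
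\begin{itemize}
\item[(K1)] $\G(x,y)=\G(y,x)\ge c_0\phi(x)\phi(y)$ for some $c_0>0$; see \cite[Lemma 3.2]{BC}. In particular, if $0\le h_1\le h_2$ and $h_1<h_2$ on a set of positive measure, then $Kh_1+c\phi\le Kh_2$ for some $c>0$.
\item[(K2)] $|Kh|\le C\|h\|_{N+1}\phi$. If $1<\tau,t<\infty$ and $\frac1\tau-\frac1t\le\frac2N$, then $K:L^\tau\to L^t$ is bounded, and it is compact if the inequality is strict; see \cite[Chapters 7 and 9]{GT}.
\end{itemize}
Let $\Cc:=\{w\in C(\overline\Omega):w\asymp\phi\}$. Then $Kh\in\Cc$ whenever $h\ge0$ is bounded and not zero a.e. Weak solutions correspond to fixed points of the order-preserving map
\[
Tu=T_{\lambda,\mu}u:=Kf_\lambda\big(Kg_\mu(u)\big).
\]
A \emph{supersolution} is a measurable function $u:\Omega\to(0,\infty]$, finite a.e., with $Tu\le u$. It is \emph{strict} if $Tu+c\phi\le u$ for some $c>0$. Let $S$ be the set of $(\lambda,\mu)\in\Pp$ admitting a supersolution, and $S^\circ$ the set of those admitting a strict one.

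For $(\lambda,\mu)\in S^\circ$ we shall find a minimal solution $(u_0,v_0)$, which is classical. As in \cite{ABC}, we translate the problem by it. Put
\[
\hat f(x,t):=f(v_0(x)+t_+)-f(v_0(x)),\qquad \hat g(x,t):={\rm sign}(t)\big[g(u_0(x)+|t|)-g(u_0(x))\big].
\]
Let $\psi(x,\cdot)$ be the inverse of $\hat g(x,\cdot)$, and let $\hat F,\Psi$ be the primitives in $t$ of $\hat f,\psi$ vanishing at $t=0$. Under (A3) we use the reduction by inversion, as in \cite{dS,GdS,ARV2}, and work with
\begin{equation}\label{J}
J(b):=I(b)-\int\hat F(x,Kb),\qquad I(b):=\int\Psi(x,b),\qquad b\in L^m,\quad m:=\frac{q+1}q .
\end{equation}
Two auxiliary results are needed. The first is a quantitative form of the principle of Brezis and Nirenberg \cite{BN93} on local minimizers.

\begin{theorem}\label{thm:locmin}
Assume {\rm(A3)} and let $(\lambda,\mu)\in S^\circ$. There are $\eta,\rho>0$ such that $J(b)\ge\eta I(b)$ whenever $I(b)\le\rho$.
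\end{theorem}

The second is an estimate of Brezis--Kato type \cite{BK}. Its proof is a version of the regularity lifting argument in \cite{CL}.

\begin{theorem}\label{thm:reg}
Assume {\rm(A3)} and let $A\ge1$. There is $\varepsilon>0$ with the following property. Let $u\in L^{q+1}$ and $v\in L^{p+1}$ be nonnegative and satisfy, for some $k>0$,
\[
u\le AK(1+v^p),\qquad v\le AK(1+u^q),\qquad\int_{\{u>k\}}u^{q+1}+\int_{\{v>k\}}v^{p+1}\le\varepsilon .
\]
Then $\|u\|_\infty+\|v\|_\infty\le C(A,k,p,q,\Omega)$. In particular, every weak solution of \eqref{HS} in $L^{q+1}\times L^{p+1}$ is classical.
\end{theorem}

Section \ref{s:reg} contains the proof of Theorem \ref{thm:reg}. Section \ref{s:tech} studies supersolutions, and Section \ref{s:locmin} proves Theorem \ref{thm:locmin}. Sections \ref{s:PS} and \ref{s:mult} produce the second solution. Theorems \ref{thm:special} and \ref{thm:main} are proved in Section \ref{s:main}, and Theorem \ref{thm:unique} and Corollary \ref{cor:iff} in Section \ref{s:unique}.

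\section{Proof of Theorem \ref{thm:reg}}\label{s:reg}

By symmetry we may assume $\alpha:=\frac{p+1}{q+1}\le1$. Since $p-\alpha=(p+1)\nu$ and $q-\frac1\alpha=(q+1)\nu$, the functions
\[
a:=v^{p-\alpha}\one_{\{v>k\}},\qquad b:=u^{q-1/\alpha}\one_{\{u>k\}}
\]
have $L^{1/\nu}$-norm at most $\varepsilon^\nu$. Also $v^p\le k^p+av^\alpha$ and $u^q\le k^q+bu^{1/\alpha}$. The inequality for $v$ gives $v^\alpha\le C+A^\alpha(K(bu^{1/\alpha}))^\alpha$, and then the inequality for $u$ gives
\begin{equation}\label{lift}
u\le h+Hu,\qquad h:=C(1+Ka),\qquad Hw:=A^{1+\alpha}K\Big(a\,\big(K(bw^{1/\alpha})\big)^\alpha\Big),
\end{equation}
where $C$ depends on $A$ and $k$. On nonnegative functions $H$ is order-preserving. It is also subadditive, by Minkowski's inequality with exponent $1/\alpha\ge1$.

Let $q+1\le t<\infty$. Then $\alpha t\ge p+1$, so $\nu+\frac1{\alpha t}<1$ and $\nu+\frac1t<1$. H\"older's inequality and (K2) yield
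\[
\|K(bw^{1/\alpha})\|_{\alpha t}\le C_t\varepsilon^\nu\|w\|_t^{1/\alpha},\qquad \|Hw\|_t\le C_tA^{1+\alpha}\varepsilon^{\nu(1+\alpha)}\|w\|_t ,\qquad \|Ka\|_t\le C_t\varepsilon^\nu.
\]
Put $t_0:=(N+1)(q+1)$, and fix $\varepsilon$ so small that $\|Hw\|_t\le\frac12\|w\|_t$ for $t=q+1$ and for $t=t_0$. Iterating \eqref{lift} we obtain $u\le\sum_{j<n}H^jh+H^nu$ for every $n$. The last term tends to zero in $L^{q+1}$, so $\|u\|_{t_0}\le2\|h\|_{t_0}$. Thus $u^q$ is bounded in $L^{N+1}$. By (K2), first $v$ and then $u$ are bounded in $L^\infty$.

For the last assertion, take $A=1+\lambda+\mu$ and $k$ large. \qed

\section{Technical results}\label{s:tech}

Hypothesis (A3) is not used in this section. For $t\ge1$ we have $t^rf(\zeta)\le f(t\zeta)\le t^pf(\zeta)$, and similarly for $g$. Hence
\begin{equation}\label{homog}
t^{rs}\,Tu\le T(tu)\le t^{pq}\,Tu\qquad(t\ge1).
\end{equation}
Since $K(\phi^\gamma)\in\Cc$ for every $\gamma>0$, we have, with constants independent of $\tau>0$, $\lambda$ and $\mu$,
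\begin{equation}\label{scale}
Kf(\tau\phi)\asymp f(\tau)\phi,\qquad Kg(\tau\phi)\asymp g(\tau)\phi,\qquad T(\tau\phi)\asymp Q(\tau)\,\tau\phi,
\end{equation}
where
\[
Q(\tau):=\lambda\mu^r\tau^{rs-1}+\lambda\tau^{qr-1}+\mu^p\tau^{ps-1}+\tau^{pq-1}.
\]
Observe that $(\lambda,\mu)\in\Pp$ if and only if $Q(\tau)\to\infty$ as $\tau\to0$.

If $u$ is a supersolution, then $\tau:=\inf u/\phi$ is positive by (K1), and $u\ge T(\tau\phi)$. So there are constants $c_1,C_1>0$, independent of $\lambda$ and $\mu$, such that
\begin{equation}\label{Q}
u\hbox{ is a supersolution}\ \Rightarrow\ Q(\inf u/\phi)\le C_1,\qquad\quad Q(\tau)\le c_1\ \Rightarrow\ \tau\phi\hbox{ is a supersolution}.
\end{equation}

\begin{lemma}\label{lem:min}
Let $(\lambda,\mu)\in S$. There is a weak solution $(u_0,v_0)$ such that $u_0$ lies below every supersolution. If there is a bounded supersolution, then $(u_0,v_0)$ is classical and
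\begin{equation}\label{energy}
\int u_0^{q+1}+\int v_0^{p+1}\le C,
\end{equation}
where $C$ depends on the parameters only through an upper bound for $\lambda+\mu$.
\end{lemma}

\begin{proof}
By \eqref{scale} and \eqref{Q}, for all small $\varepsilon>0$ we have $T(\varepsilon\phi)\ge\varepsilon\phi$, and every supersolution is at least $\varepsilon\phi$. The functions $w_n:=T^n(\varepsilon\phi)$ therefore increase and stay below every supersolution. By monotone convergence their limit $u_0$ is a fixed point of $T$. It is the least supersolution, so it does not depend on $\varepsilon$. Put $v_0:=Kg(u_0)$; this is finite a.e. because $Kf(v_0)=u_0$ is.

Suppose that $u_0$ is bounded. Let $\Gamma(t):=tg(t)-G(t)=\int_0^t\zeta\,dg(\zeta)$ and $E(w):=\int\big[\Gamma(w)-F(Kg(w))\big]$. With $z_n:=Kg(w_n)$,
\[
\Gamma(w_{n+1})-\Gamma(w_n)\le w_{n+1}\big(g(w_{n+1})-g(w_n)\big),\qquad F(z_{n+1})-F(z_n)\ge f(z_n)(z_{n+1}-z_n).
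\]
The two right-hand sides have the same integral, since $w_{n+1}=Kf(z_n)$ and $K$ is symmetric. Thus $E(w_n)$ is non-increasing, and $E(u_0)\le E(\varepsilon\phi)$. Letting $\varepsilon\to0$ gives $E(u_0)\le0$, that is,
\[
\int v_0f(v_0)=\int u_0g(u_0)\le\int\big[F(v_0)+G(u_0)\big].
\]
Now $F(t)\le(\frac1{p+1}+\frac\nu3)tf(t)+C$ and $G(t)\le(\frac1{q+1}+\frac\nu3)tg(t)+C$. Hence $\frac\nu3\int u_0g(u_0)\le C$, and \eqref{energy} follows.
\end{proof}

We call $(u_0,v_0)$ the \emph{minimal solution}. Every weak solution satisfies $u\ge u_0$ and $v\ge v_0$.

We next use geometric means, in the spirit of Kingman's theorem on the spectral radius of positive matrices \cite{Ki}. Let $\theta\in[0,1]$. H\"older's inequality, applied to the sums defining $f,g$ and to the integral defining $K$, gives
\begin{equation}\label{holder}
f\big(Kg(w_1^{1-\theta}w_2^\theta)\big)\le f(Kg(w_1))^{1-\theta}f(Kg(w_2))^\theta,\qquad T(w_1^{1-\theta}w_2^\theta)\le(Tw_1)^{1-\theta}(Tw_2)^\theta .
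\end{equation}

\begin{lemma}\label{lem:mean}
Let $(u_i,v_i)$ be a weak solution for the parameters $(\lambda_i,\mu_i)$, $i=1,2$, and suppose that $(\lambda_1,\mu_1,u_1)\ne(\lambda_2,\mu_2,u_2)$. Then $\sqrt{u_1u_2}$ is a strict supersolution for $(\lambda,\mu):=(\sqrt{\lambda_1\lambda_2},\sqrt{\mu_1\mu_2})$.
\end{lemma}

\begin{proof}
Put $u=\sqrt{u_1u_2}$, $v=\sqrt{v_1v_2}$, $a_i=f_{\lambda_i}(v_i)$ and $b_i=g_{\mu_i}(u_i)$. By (K1), $a_i\phi$ and $b_i\phi$ are integrable. By the Cauchy--Schwarz inequality, $f_\lambda(v)\le\sqrt{a_1a_2}$ and $g_\mu(u)\le\sqrt{b_1b_2}$.

Let $K'$ be the operator with the nonnegative kernel $\G(x,y)-c_0\phi(x)\phi(y)$. Two more applications of the Cauchy--Schwarz inequality give
\[
\sqrt{Ka_1\,Ka_2}\ge K'\sqrt{a_1a_2}+c_0\phi\Big(\int a_1\phi\int a_2\phi\Big)^{1/2}=K\sqrt{a_1a_2}+c_0\delta_a\phi,
\]
where $\delta_a:=(\int a_1\phi\int a_2\phi)^{1/2}-\int\sqrt{a_1a_2}\,\phi\ge0$. Defining $\delta_b$ in the same way, we obtain
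\[
Kf_\lambda(v)+c_0\delta_a\phi\le u,\qquad Kg_\mu(u)+c_0\delta_b\phi\le v .
\]
If $\delta_a>0$, then $u$ is a strict supersolution. By (K1), the same is true if $\delta_b>0$.

Suppose that $\delta_a=\delta_b=0$. Then $a_2=Aa_1$ and $b_2=Bb_1$ a.e., for some constants $A,B>0$. So $u_2=Au_1$ and $v_2=Bv_1$, and the identity $a_2=Aa_1$ becomes
\[
(\lambda_2B^r-A\lambda_1)+(B^p-A)v_1^{p-r}=0\quad\hbox{a.e.}
\]
The function $v_1$ is not constant a.e., since $-\Delta v_1=b_1>0$ in the sense of distributions. Hence $A=B^p$ and $\lambda_2B^r=A\lambda_1$. Likewise $B=A^q$ and $\mu_2A^s=B\mu_1$. As $pq\ne1$, we get $A=B=1$, $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$, contrary to the assumption.
\end{proof}

The next lemma turns a possibly unbounded strict supersolution into a bounded one. It replaces the concave truncations used for a single equation in \cite{BCMR,Ma}.

\begin{lemma}\label{lem:bdd}
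If $(\lambda,\mu)\in S^\circ$, there are $\bar u\in\Cc$ and $\kappa\in(0,1)$ such that $T\bar u\le\kappa\bar u$.
\end{lemma}

\begin{proof}
Let $u$ be a strict supersolution, $a:=f(Kg(u))$ and $w:=Ka=Tu$. Thus $w+c\phi\le u$ and $\int a\phi<\infty$. Put $n:=2N+3$ and $\beta:=\frac n{n-1}>1$. By H\"older's inequality,
\[
\int a^{\frac{N+1}n}\le\Big(\int a\phi\Big)^{\frac{N+1}n}\Big(\int\phi^{-\frac{N+1}{N+2}}\Big)^{\frac{N+2}n}<\infty ,
\]
so $K(a^{1/n})\le C\phi$ by (K2).

For $0<\theta\le1$ let $u_\theta:=u^{1-\theta}\phi^\theta$. By \eqref{holder}, $f(Kg(u_\theta))\le C^\theta a^{1-\theta}$. If $\beta\theta\le1$, we write $a^{1-\theta}=a^{1-\beta\theta}(a^{1/n})^{\beta\theta}$ and use H\"older's inequality once more:
\begin{equation}\label{gain}
Tu_\theta\le C_2^\theta\,w^{1-\beta\theta}\phi^{\beta\theta},
\end{equation}
with $C_2$ independent of $\theta$. At the points where $u<\infty$, it follows that
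\[
\frac{Tu_\theta}{u_\theta}\le\Big(\frac wu\Big)^{1-\theta}\xi^\theta,\qquad \xi:=C_2\Big(\frac\phi w\Big)^{\beta-1}.
\]
The function $\xi$ is bounded, by (K1). Where $\xi\le\frac12$, the right-hand side is at most $2^{-\theta}$. Where $\xi>\frac12$, we have $w\le C\phi$, and hence $w/u\le w/(w+c\phi)\le\kappa_1$ for a constant $\kappa_1<1$ independent of $\theta$. We can therefore choose $\theta=\beta^{-k}$, with $k\in\mathbb N$ large, so that $Tu_\theta\le\kappa_2u_\theta$ for some $\kappa_2<1$.

Inequality \eqref{gain} also gives $Tu_{\theta'}\le Cu_{\beta\theta'}$ whenever $\beta\theta'\le1$. Using this $k$ times, together with \eqref{homog}, we find $T^ku_\theta\le C\phi$. Thus $\bar u:=T^{k+1}u_\theta\in\Cc$. Finally, \eqref{homog} gives $T\bar u\le\kappa_2^{(rs)^{k+1}}\bar u$.
\end{proof}

\begin{lemma}\label{lem:S}
\begin{itemize}
\item[(i)] Let $(\lambda',\mu')\in S$ and $(\lambda,\mu)\in\Pp$ be distinct, with $\lambda\le\lambda'$ and $\mu\le\mu'$. Then $(\lambda,\mu)\in S^\circ$.
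\item[(ii)] $S^\circ$ is the interior of $S$ relative to $\Pp$. For parameters in $S^\circ$ the minimal solution is classical.
\item[(iii)] If $(\lambda_n,\mu_n)\in S^\circ$ is non-decreasing in both entries and converges to $(\lambda,\mu)$, then \eqref{HS} has a weak solution in $L^{q+1}\times L^{p+1}$ for $(\lambda,\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $u$ is a supersolution for $(\lambda',\mu')$, then $f_\lambda(Kg_\mu(u))<f_{\lambda'}(Kg_{\mu'}(u))$ a.e. Now apply (K1).

(ii) Let $\bar u$ be given by Lemma \ref{lem:bdd}. Since $|Kh|\le\|h\|_\infty\phi$, the function $T_{\lambda,\mu}\bar u/\phi$ depends continuously on $(\lambda,\mu)$ in $L^\infty$. So $\bar u$ is a strict supersolution for all nearby parameters, and $S^\circ$ is relatively open. Conversely, interior points of $S$ belong to $S^\circ$ by (i). The last claim follows from Lemma \ref{lem:min}.

(iii) The minimal solutions for $(\lambda_n,\mu_n)$ form a non-decreasing sequence and satisfy \eqref{energy} uniformly. By monotone convergence their limit is the required solution.
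\end{proof}

By Lemma \ref{lem:min}, $S$ is the set of parameters in $\Pp$ admitting a weak solution. In view of (ii), the sets $S$ and $S^\circ$ and the minimal solution do not depend on which equation of \eqref{HS} is written first.

\section{Proof of Theorem \ref{thm:locmin}}\label{s:locmin}

In this section and the next two we assume (A3) and fix $(\lambda,\mu)\in S^\circ$. The functions $\hat f,\hat F,\psi,\Psi$ are continuous on $\overline\Omega\times\R$ and vanish at $t=0$. The function $\Psi(x,\cdot)$ is even, convex and positive for $t\ne0$. As $t\to+\infty$, uniformly in $x$,
\begin{equation}\label{asym}
\hat f\sim t^p,\qquad\hat F\sim\frac{t^{p+1}}{p+1},\qquad\psi\sim t^{1/q},\qquad\Psi\sim\frac{t^m}m .
\end{equation}
Since $\frac1m-\frac1{p+1}=\frac p{p+1}-\frac1{q+1}=\nu$, the operator $K$ is bounded from $L^m$ to $L^{p+1}$ and from $L^{(p+1)/p}$ to $L^{q+1}$. Hence $J\in C^1(L^m)$, with
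\begin{equation}\label{DJ}
J'(b)=\psi(x,b)-K\hat f(x,Kb)\in L^{q+1}.
\end{equation}
For each $\delta>0$ there is $C_\delta$ with $|t|^m\le\delta+C_\delta\Psi(x,t)$. So the sublevel sets of $I$ are bounded, and $\|b\|_m\to0$ if $I(b)\to0$.

\medskip
\underline{\it Step 1.} Let $\bar u$ and $\kappa$ be as in Lemma \ref{lem:bdd}. We claim that there is $\Lambda>1$ such that
\begin{equation}\label{stab}
0\le U\le\bar u-u_0\quad\hbox{and}\quad U\le\Lambda\big(T(u_0+U)-u_0\big)\qquad\Longrightarrow\qquad U=0 .
\end{equation}
The function $z:=\bar u/u_0$ is bounded, and $z\ge1/\kappa$ because $u_0\le T\bar u$. Choose $\sigma\in(0,1)$ with $\kappa z\le z^\sigma$, and put $\Lambda:=\sigma^{-1/2}$. Suppose that $U\le u_0(z^\theta-1)$ for some $\theta\in(0,1]$, as is the case for $\theta=1$. By \eqref{holder},
\[
T(u_0+U)\le T(u_0^{1-\theta}\bar u^\theta)\le u_0(\kappa z)^\theta\le u_0z^{\sigma\theta}.
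\]
Bernoulli's inequality then gives $U\le\Lambda u_0(z^{\sigma\theta}-1)\le u_0(z^{\Lambda\sigma\theta}-1)$. Thus $\theta$ can be replaced by $\sqrt\sigma\,\theta$. Iterating, we obtain $U=0$.

\medskip
\underline{\it Step 2.} We truncate and minimize under a constraint, as in \cite{BN93}. For $k\in\mathbb N$ let $\hat f_k:=\min(\hat f,k)$, with primitive $\hat F_k$, and let
\[
J_k(b):=I(b)-\Lambda\int\hat F_k(x,Kb).
\]
The functional $I$ is convex and continuous, $\hat F_k$ is Lipschitz in $t$, and $K:L^m\to L^1$ is compact. Hence $J_k$ attains its minimum on $\{I\le\rho\}$ at some $b$. Since $J_k(|b|)\le J_k(b)$, we may take $b\ge0$. We show that $b=0$ if $\rho$ is small, independently of $k$.

Suppose that $b\ne0$. Put $U:=\psi(x,b)=I'(b)\ne0$ and $V:=Kb=K\hat g(x,U)$. There is a Lagrange multiplier $\ell\ge0$ such that $(1+\ell)U=\Lambda K\hat f_k(x,V)$. Therefore
\begin{equation}\label{sub}
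0\le U\le\Lambda K\hat f(x,V)=\Lambda\big(T(u_0+U)-u_0\big).
\end{equation}
As $\rho\to0$, the norms $\|U\|_{q+1}$ and $\|V\|_{p+1}$ tend to zero, uniformly in $k$. By Theorem \ref{thm:reg}, $U$ and $V$ are then uniformly bounded. It follows that $\|\hat f(x,V)\|_{N+1}\to0$, uniformly in $k$. By \eqref{sub} and (K2), for small $\rho$ we get $U\le(1-\kappa)\bar u\le\bar u-u_0$. Now \eqref{stab} gives $U=0$, a contradiction.

Consequently $J_k\ge0$ on $\{I\le\rho\}$ for every $k$. Letting $k\to\infty$, we obtain $\Lambda\int\hat F(x,Kb)\le I(b)$ on this set. The theorem follows with $\eta=1-1/\Lambda$. \qed

\section{Palais--Smale sequences}\label{s:PS}

In the critical case $\nu=\frac2N$ we have $N\ge3$. Let $\Sigma$ be the norm of the Newtonian potential as a map from $L^m(\R^N)$ to $L^{p+1}(\R^N)$. Since $\G$ lies below the fundamental solution, $\|Kb\|_{p+1}\le\Sigma\|b\|_m$. Define
\[
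c_*:=\nu\,\Sigma^{-1/\nu}\quad\hbox{if }\nu=\tfrac2N,\qquad c_*:=\infty\quad\hbox{if }\nu<\tfrac2N .
\]

\begin{lemma}\label{lem:PS}
If $J(b_n)\to c\in(0,c_*)$ and $J'(b_n)\to0$, then $J$ has a nonzero critical point.
\end{lemma}

\begin{proof}
As $pq>1$, we can fix $\vartheta\in(m,p+1)$. By \eqref{asym}, there is $c'>0$ with $\vartheta\Psi-t\psi\ge c'|t|^m-C$, and $t\hat f-\vartheta\hat F\ge-C$. Hence $\vartheta J(b_n)-J'(b_n)b_n\ge c'\|b_n\|_m^m-C$, and $(b_n)$ is bounded.

Passing to a subsequence, $b_n\rightharpoonup b$ in $L^m$ and $V_n:=Kb_n\to V:=Kb$ a.e. The sequence $\hat f(x,V_n)$ is bounded in $L^{(p+1)/p}$, so it converges weakly to $\hat f(x,V)$. By \eqref{DJ} and the compactness of $K$ into $L^1$, along a further subsequence
\[
\psi(x,b_n)\to U:=K\hat f(x,V)\quad\hbox{a.e.}
\]
Then $b_n\to\hat g(x,U)$ a.e. Thus $b=\hat g(x,U)$, that is, $J'(b)=0$.

Suppose that $b=0$, so that $b_n\to0$ and $V_n\to0$ a.e. The functions $\Psi-|t|^m/m$ and $t\psi-|t|^m$ are continuous, vanish at $t=0$, and are $o(|t|^m)$ at infinity. Evaluated at $b_n$, they are therefore uniformly integrable and tend to zero in $L^1$. The same argument applies to $\hat F-t_+^{p+1}/(p+1)$ and $t\hat f-t_+^{p+1}$, evaluated at $V_n$. From $J'(b_n)b_n\to0$ and $J(b_n)\to c$ we get, along a subsequence,
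\[
\lim\|b_n\|_m^m=\lim\|(V_n)_+\|_{p+1}^{p+1}=:\ell,\qquad c=\Big(\frac1m-\frac1{p+1}\Big)\ell=\nu\ell .
\]
In particular $\ell>0$. If $\nu<\frac2N$, this contradicts the compactness of $K:L^m\to L^{p+1}$. If $\nu=\frac2N$, then $\ell^{1/(p+1)}\le\Sigma\,\ell^{1/m}$. This gives $\ell\ge\Sigma^{-1/\nu}$ and $c\ge c_*$, again a contradiction.
\end{proof}

\section{Multiplicity results}\label{s:mult}

In the critical case we must bring the mountain pass level below $c_*$. As in \cite{BN83,ABC}, this is done with a concentrating bubble. The point is that its interaction with $u_0$ outweighs every error term, along the whole hyperbola.

\begin{lemma}\label{lem:level}
Let $\nu=\frac2N$ and $p\le q$. There is $b\in L^m\setminus\{0\}$, $b\ge0$, such that $\sup_{t\ge0}J(tb)<c_*$.
\end{lemma}

\begin{proof}
Here $\frac2{N-2}<p\le\frac{N+2}{N-2}\le q$. We use the following known facts. The norm $\Sigma$ is attained \cite{Lieb,Lions}. A suitable multiple of a maximizer has the form $\U^q$, where $(\U,\V)$ is a positive, radially decreasing classical solution of
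\[
-\Delta\U=\V^p,\qquad-\Delta\V=\U^q\qquad\hbox{in }\R^N,\qquad \int_{\R^N}\U^{q+1}=\int_{\R^N}\V^{p+1}=\ell_0:=\Sigma^{-1/\nu}.
\]
Moreover $\V(x)\le C|x|^{2-N}$, by \cite{HV}.

We may assume that $0\in\Omega$. For small $\varepsilon>0$ put
\[
\U_\varepsilon:=\varepsilon^{-\frac N{q+1}}\U(\cdot/\varepsilon),\qquad\V_\varepsilon:=\varepsilon^{-\frac N{p+1}}\V(\cdot/\varepsilon),\qquad b_\varepsilon:=\U_\varepsilon^q\big|_\Omega,\qquad\delta:=\varepsilon^{\frac N{q+1}}.
\]
Then $-\Delta\V_\varepsilon=\U_\varepsilon^q$, $\int b_\varepsilon^m\le\ell_0$ and $\V_\varepsilon\le C\delta|x|^{2-N}$. The function $\V_\varepsilon-Kb_\varepsilon$ is harmonic in $\Omega$, so $0\le\V_\varepsilon-Kb_\varepsilon\le C\delta$.

Since $(p+1)(N-2)>N$, the integral of $\V_\varepsilon^{p+1}$ outside $\Omega$ is $O(\delta^{p+1})$. Also $\int\V_\varepsilon^p\to0$, because $\V_\varepsilon\to0$ a.e. and $\V_\varepsilon$ is bounded in $L^{p+1}$. Hence
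\begin{equation}\label{l1}
\int(Kb_\varepsilon)^{p+1}\ge\int\V_\varepsilon^{p+1}-C\delta\int\V_\varepsilon^p\ge\ell_0-o(\delta).
\end{equation}
Let $\gamma:=\frac1{N-2}<p$. For $t\ge0$,
\[
\hat f(x,t)\ge(v_0+t)^p-v_0^p\ge t^p-\min(t^p,v_0^p)\ge t^p-Ct^\gamma .
\]
Moreover $\int(Kb_\varepsilon)^{1+\gamma}\le C\delta^{1+\gamma}\int|x|^{1-N}=o(\delta)$. Together with \eqref{l1} this gives, uniformly in $t\ge0$,
\begin{equation}\label{l2}
\int\hat F(x,tKb_\varepsilon)\ge\frac{\ell_0\,t^{p+1}}{p+1}-o(\delta)(1+t^{p+1}).
\end{equation}

On the other hand, $\hat g(x,t)\ge(u_0+t)^q-u_0^q$ for $t\ge0$. Since $q>1$,
\[
\psi(x,t)\le(t+u_0^q)^{1/q}-u_0\le t^{1/q},
\]
and $(t+u_0^q)^{1/q}-t^{1/q}\to0$ uniformly as $t\to\infty$. Thus $\Psi(x,t)\le t^m/m$ everywhere. As $u_0(0)>0$, there is also $c>0$ such that $\Psi(x,t)\le t^m/m-ct$ for $x$ near $0$ and $t$ large. On the ball $B_\varepsilon(0)$ we have $b_\varepsilon\asymp\varepsilon^{-Nq/(q+1)}$, so the integral of $b_\varepsilon$ over this ball is $\asymp\delta$. Therefore, for some $c'>0$ and all small $\varepsilon$,
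\begin{equation}\label{l3}
I(tb_\varepsilon)\le\frac{\ell_0\,t^m}m-c'\delta\,\one_{\{t\ge1/2\}}.
\end{equation}

The function $y(t):=\ell_0\big(\frac{t^m}m-\frac{t^{p+1}}{p+1}\big)$ has its only maximum at $t=1$, where it equals $\nu\ell_0=c_*$. For $t\notin[\frac12,2]$ we have $y(t)\le c_*-c''(1+t^{p+1})$ with $c''>0$, and this absorbs the error in \eqref{l2}. For $t\in[\frac12,2]$, \eqref{l2} and \eqref{l3} give $J(tb_\varepsilon)\le c_*-c'\delta+o(\delta)$. So we can take $b=b_\varepsilon$ with $\varepsilon$ small.
\end{proof}

\begin{prop}\label{prop:second}
Assume {\rm(A3)} and let $(\lambda,\mu)\in S^\circ$. Then \eqref{HS} has a classical solution $(u_1,v_1)$ with $u_1>u_0$ and $v_1>v_0$ in $\Omega$.
\end{prop}

\begin{proof}
Exchanging the equations if necessary, we may assume that $p\le q$. In the critical case take $b$ from Lemma \ref{lem:level}, and in the subcritical case take $b=1$. Since $p+1>m$, \eqref{asym} shows that $J(t_1b)<0$ for some large $t_1$.

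By Theorem \ref{thm:locmin}, $I(t_1b)>\rho$, and $J\ge\eta\rho$ on the boundary of the neighborhood $\{I<\rho\}$ of $0$. The mountain pass theorem without the Palais--Smale condition \cite[Theorem 2.2]{BN83} provides a sequence with $J'(b_n)\to0$ and $J(b_n)\to c$, where
\[
0<\eta\rho\le c\le\sup_{t\ge0}J(tb)<c_* .
\]
By Lemma \ref{lem:PS}, $J$ has a critical point $b_*\ne0$.

Put $U:=\psi(x,b_*)$ and $V:=Kb_*$. By \eqref{DJ}, $U=K\hat f(x,V)\ge0$, so $b_*=\hat g(x,U)\ge0$. By (K1), first $V>0$ and then $U>0$ in $\Omega$. The pair $(u_0+U,v_0+V)$ is a weak solution of \eqref{HS} in $L^{q+1}\times L^{p+1}$. It is classical by Theorem \ref{thm:reg}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

For $\mu\in M$ define
\[
\lambda_*(\mu):=\sup\{\lambda>0:(\lambda,\mu)\in S\}\quad(\sup\emptyset:=0),\qquad\bar\mu:=\sup\{\mu\in M:\lambda_*(\mu)>0\}.
\]
By Lemma \ref{lem:S}(i), $\lambda_*$ is non-increasing.

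\medskip
\underline{\it Step 1. Bounds, and part v.} Fix $\tau$ with $\tau^{pq-1}\le c_1/2$. By \eqref{Q}, $\tau\phi$ is a supersolution whenever $\lambda+\mu$ is small. So $\bar\mu>0$.

Conversely, let $(\lambda,\mu)\in S$. By \eqref{Q}, there is $\tau$ for which each of the four terms of $Q(\tau)$ is at most $C_1$. The last term gives $\tau\le C$. The first three then give
\begin{equation}\label{bounds}
\lambda\mu^r\le C,\qquad\lambda\le C\ \hbox{ if }qr\le1,\qquad\mu\le C\ \hbox{ if }ps\le1 .
\end{equation}
Thus $\lambda_*$ is finite on $M$, and part v holds as $\mu\to0$ when $qr\le1$. Also, $\bar\mu<\infty$ when $ps\le1$.

Let $qr>1$. Eliminating $\tau$ between the first two terms of $Q$ gives $\lambda^{q-s}\mu^{qr-1}\le C$. For the opposite bound take $\tau=\mu^{1/(q-s)}$. Then $Q(\tau)=2\lambda\tau^{qr-1}+2\tau^{pq-1}$, which is at most $c_1$ if $\mu$ and $\lambda\mu^{(qr-1)/(q-s)}$ are small.

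Let $ps>1$. Eliminating $\tau$ between the first and third terms gives $\lambda^{ps-1}\mu^{p-r}\le C$. For the opposite bound, given a large $\mu$, choose $\tau$ and then $\lambda$ so that both of these terms equal $c_1/4$. Then $\lambda\asymp\mu^{-(p-r)/(ps-1)}$ and $\tau\le1\le\mu$. The second term is at most the first, and the fourth is at most the third. So $Q(\tau)\le c_1$ and $(\lambda,\mu)\in S$. In particular $\bar\mu=\infty$. This proves part v.

\medskip
\underline{\it Step 2. Parts i--iii.} If $0<\lambda<\lambda_*(\mu)$, then $(\lambda,\mu)\in S^\circ$ by Lemma \ref{lem:S}(i). Part i follows from Lemma \ref{lem:S}(ii) and Proposition \ref{prop:second}. Part iii holds by the definition of $\lambda_*$.

Let $\lambda=\lambda_*(\mu)>0$. Lemma \ref{lem:S}(iii) gives a weak solution in $L^{q+1}\times L^{p+1}$. Under (A3) it is classical, by Theorem \ref{thm:reg}. If there were two weak solutions, Lemma \ref{lem:mean} would give $(\lambda,\mu)\in S^\circ$. As $S^\circ$ is relatively open, this contradicts the definition of $\lambda_*(\mu)$. Part ii follows.

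\medskip
\underline{\it Step 3. Continuity, and part iv.} Let $0<\mu_1<\mu_2<\bar\mu$. Apply Lemma \ref{lem:mean} to the solutions for $(\lambda_*(\mu_i),\mu_i)$. Since $S^\circ$ is relatively open,
\[
\lambda_*(\sqrt{\mu_1\mu_2})>\sqrt{\lambda_*(\mu_1)\lambda_*(\mu_2)} .
\]
Thus $\log\lambda_*$ is a non-increasing, strictly midpoint concave function of $\log\mu$ on an open interval. It is therefore continuous, strictly concave and strictly decreasing.

If $\bar\mu=\infty$, then $\lambda_*(\mu)\to0$ as $\mu\to\infty$, by \eqref{bounds}. Let $\bar\mu<\infty$. No point $(\lambda,\bar\mu)$ with $\lambda>0$ lies in $S$: otherwise $(\lambda/2,\bar\mu)$ would be an interior point of $S$, contrary to the definition of $\bar\mu$. Hence $\lambda_*(\bar\mu)=0$, and Lemma \ref{lem:S}(iii) shows that $\lambda_*(\mu)\to0$ as $\mu\uparrow\bar\mu$.

Finally, let $qr<1$ and $0<\lambda<\lambda_*(0)$. Then $(\lambda,0)\in S^\circ$, so $\lambda_*(\mu)\ge\lambda$ for small $\mu$. Since $\lambda_*$ is non-increasing, it is continuous at $0$. \qed

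\medskip
Theorem \ref{thm:special} is a particular case, because its hypotheses imply (A1), (A2) and (A3).

\section{Proof of Theorem \ref{thm:unique}}\label{s:unique}

We may assume that $x\cdot n\ge0$ on $\partial\Omega$, where $n$ is the outer normal. Let $(\lambda,\mu)\in\Pp$ with $\lambda+\mu$ small, so that $(\lambda,\mu)\in S^\circ$. In this section constants do not depend on $(\lambda,\mu)$, and $o(1)$ refers to the limit $\lambda+\mu\to0$.

Let $(u,v)$ be any classical solution. Then $u\ge u_0$ and $v\ge v_0$. Put
\[
D:=\int\big[ug(u)-u_0g(u_0)\big]=\int\big[vf(v)-v_0f(v_0)\big],\qquad Y:=\int(v-v_0)=\int\big[g(u)-g(u_0)\big]\phi .
\]
All four integrands are nonnegative, and it suffices to prove that $D=0$. After a possible exchange of the equations, we show in Steps 1--3 that $Y\le CD$. The Poho\v zaev identity will then force $D=0$.

\medskip
\underline{\it Step 1. Size of the minimal solution.} Let $A:=\max u_0$ and $B:=\max v_0$. By \eqref{Q}, for each fixed small $\tau$ the function $\tau\phi$ is a supersolution once $\lambda+\mu$ is small. Hence $A,B=o(1)$. Let
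\[
\Theta(t):=g(f(t))\asymp\mu\lambda^st^{rs}+\mu t^{ps}+\lambda^qt^{qr}+t^{pq},
\]
and let $\sigma$ be the largest of those numbers $rs,ps,qr$ that are less than $1$. Treating separately the exponents below $1$ and the remaining ones, we get
\begin{equation}\label{Theta}
\Theta(t\tau)\le Ct^\sigma\Theta(\tau)+C\big(\mu+\lambda^q+(t\tau)^{pq-1}\big)t\tau\qquad\hbox{for }t\ge1,\ 0<t\tau\le1 .
\end{equation}
Take $\tau:=\inf v_0/\phi=o(1)$. Since $v_0=Kg(Kf(v_0))$, \eqref{scale} gives $\Theta(\tau)\le C\tau$. For fixed $t\ge1$, \eqref{scale} and \eqref{Theta} now give
\[
Kg(Kf(t\tau\phi))\le\big(Ct^\sigma+o(1)\big)\tau\phi .
\]
So for a fixed large $t$, the function $t\tau\phi$ is a supersolution of the system with the equations exchanged. By minimality, $\tau\phi\le v_0\le t\tau\phi$. Using \eqref{scale} again,
\begin{equation}\label{flat}
v_0\asymp B\phi,\qquad u_0\asymp A\phi,\qquad A\asymp f(B),\qquad B\asymp g(A)\asymp\Theta(B).
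\end{equation}

\medskip
\underline{\it Step 2. A convex majorant.} Let $k\in(0,1)$ be a small constant, depending only on $\Omega$ and the exponents, to be fixed below. We take $\lambda+\mu$ small in terms of $k$, so that in particular $A,B<k$. At least one of the inequalities
\[
\frac{f(k)}k\le\frac{f(B)}B,\qquad\frac{g(k)}k\le\frac{g(A)}A
\]
holds. Indeed, the first holds if $p\le1$, and the second if $q\le1$. If $p,q>1$, the product of the left-hand sides is $k^{p+q-2}+o(1)$, while the product of the right-hand sides is $\asymp1$ by \eqref{flat}. Exchanging the equations if necessary, we assume the first inequality. (We take $k$ small enough for both orderings of the equations.)

For $t\ge1$ define
\[
h(t):=\frac{f(tB)}{f(B)},\qquad j(t):=\frac{g(tA)}{g(A)},\qquad R:=\frac kB,\qquad R':=h(R)=\frac{f(k)}{f(B)} .
\]
Then $R'\le R$, and $R'\ge k^p/f(B)\to\infty$. The quotients $f(t\zeta)/f(\zeta)$ and $g(t\zeta)/g(\zeta)$ are non-decreasing in $\zeta$. Therefore
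\begin{equation}\label{ratio}
f(v)\le h(v/v_0)f(v_0),\qquad g(u)\le j(u/u_0)g(u_0).
\end{equation}
Since $\log h$ is convex in $\log t$, $h(1)=1$ and $h(R)\le R$, we have $h(t)\le t$ on $[1,R]$.

The function $j$ is a convex combination of $t^s$ and $t^q$. Let $\tilde\jmath$ be obtained from it by replacing each power $t^\gamma$ with $\gamma<1$ by $1-\gamma+\gamma t$. Then $\tilde\jmath$ is convex and increasing, and $\tilde\jmath(1)=1$. Moreover
\[
j(t)\le\tilde\jmath(t)\le j(t)+\theta_0t\qquad(t\ge1),
\]
where $\theta_0$ is the largest of those numbers $0,s,q$ that are less than $1$. By \eqref{flat} and \eqref{Theta}, for $1\le t\le R$,
\[
\tilde\jmath(h(t))\le C\,\frac{\Theta(tB)}B+\theta_0t\le Ct^\sigma+\big(\theta_0+Ck^{pq-1}+o(1)\big)t ,
\]
with $C$ independent of $k$. We now fix $k$ small and $L>1$ large, so that $\tilde\jmath(h(t))\le\theta_1t$ on $[L,R]$, where $\theta_1:=(3+\theta_0)/4<1$. From now on constants may depend on $k$.

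Both $h$ and $\tilde\jmath$ are sums of nonnegative powers with nonnegative coefficients. So $\log\tilde\jmath(h(t))$ is convex in $\log t$, and it vanishes at $t=1$. Hence $\tilde\jmath(h(t))\le t^{\theta_2}$ on $[1,L]$, where $\theta_2:=1+\log\theta_1/\log L\in(0,1)$. With $\theta:=\max(\theta_1,\theta_2)<1$ we conclude that
\begin{equation}\label{gap}
\tilde\jmath(h(t))\le1+\theta(t-1)\qquad(1\le t\le R).
\end{equation}
Let $\chi$ be equal to $\tilde\jmath$ on $[1,R']$ and to its tangent line at $R'$ on $[R',\infty)$. Then $\chi$ is convex and increasing. By \eqref{gap}, its slope is at most $\tilde\jmath\,'(R')\le(q+1)\tilde\jmath(R')/R'\le(q+1)R/R'$. Since $\chi(1)=1$ and $R\ge R'$,
\begin{equation}\label{chi}
\chi(t)\le(q+1)\frac R{R'}\,t\qquad(t\ge1).
\end{equation}

\medskip
\underline{\it Step 3. Proof that $Y\le CD$.} We may assume that $R\ge R'\ge2$. By the symmetry of $K$, $\int vf(v_0)=\int u_0g(u)$. Where $u\le R'u_0$, \eqref{ratio} gives $g(u)\le\chi(u/u_0)g(u_0)$. Where $u>R'u_0$, we have $u_0g(u)\le ug(u)/R'\le2[ug(u)-u_0g(u_0)]/R'$. Hence
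\begin{equation}\label{j1}
\int vf(v_0)\le\int\chi(u/u_0)\,u_0g(u_0)+\frac{2D}{R'} .
\end{equation}
Let $Z:=f(v)/f(v_0)\ge1$. The value $u(x)/u_0(x)$ is the average of $Z$ with respect to the probability density $\G(x,\cdot)f(v_0)/u_0(x)$. By Jensen's inequality, $\chi(u/u_0)u_0\le K(\chi(Z)f(v_0))$. Multiplying by $g(u_0)$ and integrating,
\begin{equation}\label{j2}
\int\chi(u/u_0)\,u_0g(u_0)\le\int\chi(Z)\,v_0f(v_0).
\end{equation}
Where $v\le Rv_0$, \eqref{ratio} and \eqref{gap} give $\chi(Z)v_0\le v_0+\theta(v-v_0)$. Where $v>Rv_0$, \eqref{chi} gives
\[
\chi(Z)\,v_0f(v_0)\le\frac{q+1}{R'}\,vf(v)\le\frac{2(q+1)}{R'}\big[vf(v)-v_0f(v_0)\big].
\]
Inserting these bounds into \eqref{j1} and \eqref{j2}, we obtain
\[
(1-\theta)\int(v-v_0)f(v_0)\le\frac{CD}{R'}\le Cf(B)\,D .
\]
By (K1), $v-v_0=K(g(u)-g(u_0))\ge c_0Y\phi$. By \eqref{flat}, $f(v_0)\ge cf(B)\phi^p$. Therefore
\begin{equation}\label{YD}
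Y\le CD .
\end{equation}

\medskip
\underline{\it Step 4. Conclusion.} Every classical solution satisfies the identity of \cite{Mi,V},
\[
N\int\big[F(v)+G(u)\big]-(N-2)\int ug(u)=\int_{\partial\Omega}(x\cdot n)\,\partial_nu\,\partial_nv\,dS .
\]
On $\partial\Omega$ we have $\partial_nu\le\partial_nu_0\le0$ and $\partial_nv\le\partial_nv_0\le0$. Subtracting the identity for $(u_0,v_0)$ therefore gives
\[
(N-2)D\le N\int\big[F(v)-F(v_0)+G(u)-G(u_0)\big].
\]
The function $F(t)-\frac{tf(t)}{p+1}$ has derivative at most $\lambda t^r$, and $G(t)-\frac{tg(t)}{q+1}$ has derivative at most $\mu t^s$. Hence
\begin{equation}\label{poh}
\Big(\nu-\frac2N\Big)D\le\lambda\int v^r(v-v_0)+\mu\int u^s(u-u_0).
\end{equation}
Since $v^r\le1+v^p$ and $v^p(v-v_0)\le vf(v)-v_0f(v_0)$, the first term on the right is at most $\lambda(Y+D)$.

For the second term let $\delta\in(0,1)$; the constants below do not depend on $\delta$. For small $\lambda+\mu$ we have $B\le\delta/2$ and $f(\delta)\le2\delta^p$. Then $u\le2\delta^p\phi+w$, where $w:=K(f(v)\one_{\{v>\delta\}})$. As $v\ge2v_0$ on $\{v>\delta\}$,
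\[
\int w=\int_{\{v>\delta\}}f(v)\phi\le\frac{CD}\delta .
\]
Where $u\le4\delta^p\phi$, we use the inequality $1-y^s\ge\min(1,s)(1-y)$, $y\in[0,1]$, to get
\[
\mu u^s(u-u_0)\le Cu\,\mu(u^s-u_0^s)\le C\delta^p\phi\,\big[g(u)-g(u_0)\big].
\]
Where $u>4\delta^p\phi$, we have $u\le2w$, and so
\[
u^s(u-u_0)\le(1+u^q)(u-u_0)\le2w+ug(u)-u_0g(u_0).
\]
The second term in \eqref{poh} is thus at most $C\delta^pY+C\mu D/\delta$. With \eqref{YD} we arrive at
\[
\Big(\nu-\frac2N\Big)D\le C\Big(\delta^p+\lambda+\frac\mu\delta\Big)D .
\]
Choosing first $\delta$ and then $\lambda+\mu$ small, we obtain $D=0$. Hence $(u,v)=(u_0,v_0)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Sufficiency follows from Theorem \ref{thm:main}. For necessity, let $(u_1,v_1)\le(u_2,v_2)$ be distinct classical solutions for some $\lambda,\mu>0$. By (K1) and (K2), the numbers $t:=\sup u_2/u_1$ and $\tau:=\inf u_2/u_1$ lie in $(1,\infty)$. We have $\tau^sv_1\le v_2\le t^qv_1$. Since $\lambda>0$ and $r<p$, it follows that
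\[
\tau^{rs}f(v_1)<f(v_2)<t^{pq}f(v_1)\quad\hbox{in }\Omega .
\]
By (K1), $\tau^{rs}u_1+c\phi\le u_2\le t^{pq}u_1-c\phi$ for some $c>0$. Hence $\tau^{rs}<\tau$ and $t<t^{pq}$, which is (A2). Theorem \ref{thm:unique} then gives (A3).
\end{proof}

\end{document}
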